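\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\phi}{\varphi}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\hF}{\widehat F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Optimal adaptive estimation of the interaction force\\ in mean-field particle systems}
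\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We observe, up to time $T$, $N$ diffusing particles on the $d$-dimensional torus which are driven by an external force and a pair interaction, both unknown. We determine the minimax rate for the interaction force under squared $L^2$-loss, jointly in $N$ and $T$, where $T$ may be fixed or grow polynomially in $N$. For a force of Sobolev smoothness $s$ and a non-equilibrium initial law whose Fourier coefficients are of order $|k|^{-\beta}$, the rate is
\[
N^{-\frac{2s}{2s+2\beta+2+d}}\wedge T^{-\frac{2s}{2s+d}}.
\]
The problem is one of deconvolution, with an operator which is random and depends on the target. We control the empirical characteristic function of the particles at all frequencies at once and build a stochastic penalty from it. The resulting estimator attains the optimal rate without knowledge of $s$ or $\beta$ and without logarithmic loss.
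\end{abstract}

\section{Introduction}

Large systems of diffusions which interact through their empirical measure are a standard description of collective behaviour, from coupled oscillators to swarms and opinion formation. We refer to \citet{Sznitman} for the probabilistic theory and to \citet{Carrillo} for periodic models. The force between two particles is rarely known and has to be inferred from data. Parametric methods go back to \citet{Kasonga}. Nonparametric methods are more recent, see \citet{DMH}, \citet{Lu}, \citet{BPP}, \citet{Amorino}, \citet{BPZ} and \citet{NPR}.

We consider a single realization of the system
\begin{equation}\label{model}
\mathrm dX^i_t=G(X^i_t)\dd t+\frac1N\sum_{j=1}^NF(X^i_t-X^j_t)\dd t+\sqrt2\dd B^i_t,
\qquad i=1,\dots,N,\quad 0\le t\le T,
\end{equation}
and ask how well the interaction force $F$ can be estimated. It enters the drift only through its convolution with the empirical measure of the particles. The degree of ill-posedness is therefore produced by the dynamics, and it depends on $F$ itself.

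The closest earlier work is that of \citet{DMH}. On $\R^d$, and with $G$ unknown, they estimate $F$ by a quotient of Fourier transforms and prove consistency, without a rate. \citet{BPZ} obtain fast rates from trajectories in a weaker norm, which measures the error after convolution with the law of the particles. Rates for $F$ itself are available in other experiments. From the positions at one late time, \citet{BPP} obtain optimal logarithmic rates, and \citet{Amorino} obtain polynomial rates in the presence of a known confinement. On the torus, \citet{NPR} derive polynomial upper bounds from noisy values of the limiting density, provided the initial law is not too smooth. We borrow from them the idea that the moments just after a rough start are informative. \citet{Lu} and \citet{Wang} use many independent copies of a finite system, under a coercivity condition which makes the problem well posed. As far as we know, the optimal $L^2$-rate for $F$ in \eqref{model} has remained open, even for $G=0$, and no adaptive procedure is known to attain it.

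We solve both problems on the torus. The optimal rate is the smaller of two terms. The first comes from the relaxation of the initial law and improves with $N$. The second comes from the fluctuations of the particles around their mean-field limit and improves with $T$. It is attained for every initial law, including equilibria, at which the limit does not identify $F$. The interaction need not be weak, convex or a gradient. In particular, we use no propagation of chaos uniformly in time, and phase transitions are allowed. The whole space, where the particles leave most of the domain unexplored, is not treated here.

Our method rests on an idea of \citet{Kappus}, developed for L\'evy processes observed at low frequency. There, too, the estimator divides by an empirical characteristic function, so that its variance is unknown. Kappus strengthens the pointwise bound of \citet{Neumann} for the truncated denominator to a bound which holds at all frequencies simultaneously. Together with a splitting of the sample, this justifies a penalty computed from the empirical denominator, with no assumption on how the characteristic function decays. Other approaches to model selection with unknown variance are due to \citet{ComteLacour} and \citet{JS}.

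Three steps are needed to carry this idea over to \eqref{model}. A quadrature rule, computed from the current positions, separates the frequencies. Since there are no independent samples, we split time instead, and replace Talagrand's inequality by a maximal inequality for martingales which are stopped at a different time for each frequency. Finally, we bound the denominators from below, uniformly in the frequency, by following the particles over windows of length $|k|^{-2}$.

Section \ref{sec:model} contains the assumptions. In Section \ref{sec:rates} we construct the estimator, bound its risk and give matching upper and lower rates. The data-driven choice of the cutoff is the subject of Section \ref{sec:adapt}. The proofs are collected in Section \ref{sec:proofs}.

\section{Statistical model}\label{sec:model}

Let $\T^d=(\R/2\pi\Z)^d$ carry the uniform probability measure, let $\|\cdot\|$ be the corresponding $L^2$-norm, and put $e_k(x)=e^{\ii k\cdot x}$ for $k\in\Z^d$. A vector field $f:\T^d\to\R^d$ has Fourier coefficients $f_k=\int fe_{-k}\in\C^d$ and Sobolev norms $\|f\|_s^2=\sum_k(1+|k|^2)^s|f_k|^2$.

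The $\T^d$-valued processes in \eqref{model} are observed continuously, and $B^1,\dots,B^N$ are independent standard Brownian motions. For constants $s,\sigma,a>0$ and $L\ge1$, we assume:
\textit{
\begin{itemize}
\item[(A1)] The initial positions are i.i.d.\ with law $\mu_0$ and independent of the Brownian motions.
\item[(A2)] $\|F\|_s\le L$, $\|G\|_\sigma\le L$ and $F_0=0$.
\item[(A3)] $1\le T\le N^a$ and $s\wedge\sigma>(1+a)d/2$.
\end{itemize}}
The condition $F_0=0$ is a normalization, since constants can be moved from $F$ to $G$. If $T$ is fixed or grows logarithmically, (A3) only asks for $s\wedge\sigma>d/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{wiener}
\sum_k\big(|F_k|+|G_k|\big)\le A
\end{equation}
for some $A=A(d,s,\sigma,L)$, and the tails of this series are small uniformly under (A2). The drift is thus bounded, and \eqref{model} has a unique weak solution, which is a Markov process.

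The empirical measure and the empirical characteristic function are
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad \hphi_t(k)=\int e_{-k}\dd\mu^N_t .
\]
All particles move in the field $b_t=G+F*\mu_t^N$, whose $k$-th Fourier coefficient is
\begin{equation}\label{coef}
G_k+F_k\,\hphi_t(k).
\end{equation}
For a bounded sequence $\phi$, put
\[
\A\phi(k)=-|k|^2\phi(k)-\ii k\cdot\sum_l\big(G_l+F_l\,\phi(l)\big)\phi(k-l).
\]
It\^o's formula gives
\begin{equation}\label{ito}
\mathrm d\hphi_t(k)=\A\hphi_t(k)\dd t+\mathrm dM_t(k),\qquad \langle M(k)\rangle_t=2|k|^2t/N,
\end{equation}
with a continuous martingale $M(k)$. The bracket of a complex martingale always means the sum of the brackets of its real and imaginary parts.

For every probability measure $\nu$ there is a unique flow $(\mu^\nu_t)$ such that the diffusion with initial law $\nu$, drift $G+F*\mu_t^\nu$ and noise $\sqrt2\,B$ has the marginals $\mu^\nu_t$. This is true for all bounded measurable $F$ and $G$, see \citet{Lacker}. The coefficients $\phi^\nu_t(k)=\int e_{-k}\dd\mu^\nu_t$ satisfy $\partial_t\phi^\nu_t=\A\phi^\nu_t$. For $\nu=\mu_0$ we simply write $\phi_t$.

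The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $d,s,\sigma,a,L$ and, where it is used, on the parameters of the class in Definition \ref{def:class}. The same holds for the threshold implied by the words ``$N$ large''.

\section{Estimation procedure, risk bounds and minimax rates}\label{sec:rates}

\subsection{Construction of the estimator and risk bounds}

We first extract the coefficients \eqref{coef} from the trajectories. Put
\[
J=\big\lfloor (N/\log^2N)^{1/d}\big\rfloor,\qquad \bar m=\lfloor J/(8\pi d)\rfloor,
\]
and divide $\T^d$ into $J^d$ congruent cubes, called cells. Let
\[
\gamma_t=J^d\min_{\text{cells }Q}\mu^N_t(Q)\in[0,1]
\]
be the minimum of the histogram of the particles. If $\gamma_t>0$, give a particle in the cell $Q$ the weight $\omega^i_t=(J^dN\mu_t^N(Q))^{-1}$. The measure $\pi_t=\sum_i\omega^i_t\delta_{X_t^i}$ then assigns the mass $J^{-d}$ to each cell. The matrix
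\[
H_t=\Big(\int e_{l-k}\dd\pi_t\Big)_{|k|_\infty,|l|_\infty\le\bar m}
\]
is invertible by Lemma \ref{lem:quad}. We define $Z_0(k)=0$ and
\[
\mathrm dZ_t(k)=\gamma_t\sum_{|l|_\infty\le\bar m}(H_t^{-1})_{kl}\sum_{i=1}^N\omega_t^i\,e_{-l}(X^i_t)\dd X^i_t,
\]
with the integrand set to zero when $\gamma_t=0$. Up to a martingale and a small remainder, $\mathrm dZ_t(k)$ equals $\gamma_t(G_k+F_k\hphi_t(k))\dd t$. So $F_k$ is the slope in a regression on $\hphi_t(k)$, and $G_k$ is the intercept.

We remove the intercept on a window $[0,\tau]$ and estimate the slope on $[\tau,2\tau]$. Let $D_m=\{k\in\Z^d:0<|k|_\infty\le m\}$. For $k\in D_{\bar m}$, the candidate lengths are
\[
\tau_{k,0}=T/2,\qquad \tau_{k,j}=2^{-j}|k|^{-2},\quad j\ge1.
\]
With $\tau=\tau_{k,j}$, set
\[
\Gamma=\int_0^\tau\gamma_t\dd t,\qquad g=\frac1\Gamma\int_0^\tau\gamma_t\hphi_t(k)\dd t,\qquad
V=N\int_\tau^{2\tau}\gamma_t|\hphi_t(k)-g|^2\dd t,
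\]
where $g=0$ if $\Gamma=0$, and define
\begin{equation}\label{cand}
\hF_{k,j}=\frac NV\int_\tau^{2\tau}\overline{(\hphi_t(k)-g)}\,\Big(\mathrm dZ_t(k)-\frac{Z_\tau(k)}{\Gamma}\gamma_t\dd t\Big),
\qquad I_{k,j}=2^{-j}\Big(\frac\Gamma\tau\Big)^2V .
\end{equation}
If $G$ is known, we add one more candidate,
\[
I_{k,*}=N\int_0^T\gamma_t|\hphi_t(k)|^2\dd t,\qquad
\hF_{k,*}=\frac N{I_{k,*}}\int_0^T\overline{\hphi_t(k)}\,\big(\mathrm dZ_t(k)-G_k\gamma_t\dd t\big).
\]
A candidate with $I_{k,j}=0$ is set to zero.

The observable number $I_{k,j}$ measures the information in the window. Let $I_k=\max_jI_{k,j}$, which exists because $I_{k,j}\to0$ as $j\to\infty$, and let $\hF_k$ be the first candidate at which the maximum is attained. For $1\le m\le\bar m$, put
\[
\hF^{(m)}=\sum_{k\in D_m}\hF_ke_k,\qquad F^{(m)}=\sum_{k\in D_m}F_ke_k,\qquad \Lambda_m=\min_{k\in D_m}I_k .
\]
As in \citet{Neumann}, the estimator is discarded when its denominator is too small.

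\begin{theorem}\label{thm:risk}
Assume (A1)--(A3). There is a constant $\kappa_0$, depending only on $d$, such that for $N$ large and all $1\le m\le\bar m$, $\lambda>0$ and $x\ge0$,
\begin{equation}\label{dev}
\PP\Big(\lambda\sum_{k\in D_m}|\hF_k-F_k|^2\,1(I_k\ge\lambda)>\kappa_0(m^d+x)\Big)\le e^{-x}.
\end{equation}
Consequently,
\begin{equation}\label{risk}
\E\big\|\hF^{(m)}1(\Lambda_m\ge\lambda)-F\big\|^2\le\|F-F^{(m)}\|^2+\frac{2\kappa_0m^d}{\lambda}+\|F\|^2\,\PP(\Lambda_m<\lambda).
\end{equation}
\end{theorem}

The theorem holds for every initial law, and its proof makes no use of the mean-field limit.

\subsection{Rates of convergence}

To obtain rates, we have to know how large the $I_k$ are. For $\beta,c_w\ge0$ and $\rho\in(0,1]$, let
\[
w(k)=(1+|k|)^\beta e^{c_w|k|^\rho}.
\]
This weight satisfies $w\ge1$ and $w(k+l)\le w(k)w(l)$.

\begin{definition}\label{def:class}
Let $\M_0$ be the set of all triples $(F,G,\mu_0)$ which satisfy (A2). For $c_0>0$, let $\M(w,c_0)$ consist of those triples in $\M_0$ for which
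\begin{enumerate}
\item[(i)] $\mu_0$ dominates $c_0$ times the uniform law;
\item[(ii)] $|\phi_0(k)|\le L/w(k)$ for all $k$, and $\sum_kw(k)|G_k|\le L$;
\item[(iii)] $|\A\phi_0(k)|\ge c_0|k|^2/w(k)$ for all $k\ne0$.
\end{enumerate}
If $G$ is known to the statistician, (iii) may be replaced by
\begin{enumerate}
\item[(iii$'$)] $|\phi_0(k)|\ge c_0/w(k)$ for all $k\neq0$.
\end{enumerate}
\end{definition}

These are conditions on the forces and on the initial law, and none of them involves the solution of the limiting equation. Condition (iii$'$) is the usual assumption of deconvolution, which also appears in \citet{NPR}. Condition (iii) says that $\mu_0$ is out of equilibrium at every frequency. Something of this kind is needed when $G$ is unknown: if $\mu_0$ is stationary, then $(F,G)$ and $(F+f,G-f*\mu_0)$ have the same mean-field limit. Under (ii), the second term of $\A\phi_0(k)$ is at most $C|k|/w(k)$. Hence (iii$'$), with $2c_0$ in place of $c_0$, implies the inequality in (iii) for all but finitely many $k$.

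\begin{proposition}\label{prop:info}
Assume (A1)--(A3) and let $N$ be large. For every $p>0$ there is a constant $C_p$ such that the following holds.
\begin{enumerate}
\item[(a)] On $\M_0$, with probability at least $1-Ce^{-cT}-C_pN^{-p}$,
\[
I_k\ge cT\quad\text{for all }k\in D_{\bar m}.
\]
\item[(b)] On $\M(w,c_0)$, with probability at least $1-C_pN^{-p}$,
\[
I_k\ge\frac{cN}{|k|^2w(k)^2}\quad\text{for all }k\in D_{\bar m}\text{ with }w(k)\le\frac{\sqrt N}{\log^2N}.
\]
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:rates}
Assume (A1) and (A3). Let the class $\M$ and the rate $r_{N,T}$ be given by one of the rows of the following table:
\renewcommand{\arraystretch}{2}
\begin{center}
\begin{tabular}{|l||c|}
\hline
$\M$ & $r_{N,T}$\\
\hline\hline
$\M(w,c_0)$, \ $c_w=0$ & $N^{-\frac{2s}{2s+2\beta+2+d}}\wedge T^{-\frac{2s}{2s+d}}$\\
\hline
$\M(w,c_0)$, \ $c_w>0$ & $(\log N)^{-\frac{2s}{\rho}}\wedge T^{-\frac{2s}{2s+d}}$\\
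\hline
$\M_0$ & $T^{-\frac{2s}{2s+d}}$\\
\hline
\end{tabular}
\end{center}
\begin{enumerate}
\item[(a)] For $N$ large and a suitable deterministic choice of $m$ and $\lambda$,
\[
\sup_{(F,G,\mu_0)\in\M}\E\big\|\hF^{(m)}1(\Lambda_m\ge\lambda)-F\big\|^2\le Cr_{N,T}.
\]
\item[(b)] In the first two rows, fix any $\mu_0$ which satisfies (i) and $2c_0\le w(k)|\phi_0(k)|\le L$ for all $k$. In the last row, let $\mu_0$ be uniform. Then
\[
\inf_{\widetilde F}\ \sup_{F:\,(F,0,\mu_0)\in\M}\E\|\widetilde F-F\|^2\ge c\,r_{N,T},
\]
where the infimum is over all estimators. This remains true if $F$ is restricted to gradients of even potentials.
\end{enumerate}
\end{theorem}

Initial laws as in (b) exist whenever $c_0\le1/4$ and $L\ge2^{\beta/2}$. Indeed, $(1+|u|^2)^{-\beta/2}e^{-c_w|u|^\rho}$ is the characteristic function of a variance gamma law convolved with an isotropic stable law. Wrap this law around the torus and mix it in equal parts with the uniform law.

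\medskip
\noindent\textit{Discussion:} For fixed $T$, the first row gives the rate of density deconvolution with ill-posedness $\beta+1$. The additional degree is the price of diffusion: the $k$-th mode of the initial law survives only for a time of order $|k|^{-2}$. Since the lower bound holds for known $G$ and $\mu_0$, not knowing them has no effect on the rate over these classes.

The term in $T$ is the rate of a direct problem, and it does not involve $N$. At every frequency, $\hphi_t(k)$ keeps fluctuating on the scale $N^{-1/2}$, and $N$ particles respond to these fluctuations. Each unit of time therefore contributes information of order one. In the first row this source takes over at $T\asymp N^{(2s+d)/(2s+2\beta+2+d)}$, which is within the range of (A3) if $s\wedge\sigma>d$. In the second row it takes over as soon as $T$ exceeds a power of $\log N$. The restriction $T\le N^a$ is used only for the upper bounds.

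\section{Adaptive estimation}\label{sec:adapt}

The choice of $m$ and $\lambda$ in Theorem \ref{thm:rates} depends on the class. We now replace the deterministic variance term in \eqref{risk} by its empirical counterpart. Fix $\kappa\ge4\kappa_0$ and define
\[
\mathcal K=\{0\}\cup\{1\le m\le\bar m:\Lambda_m\ge1\},\qquad \pen(m)=\frac{\kappa\,m^d}{\Lambda_m},
\]
with $\pen(0)=0$ and $\hF^{(0)}=F^{(0)}=0$. A penalty governed by the smallest estimated eigenvalue is also used by \citet{JS}. In our model, the collection $\mathcal K$ and the penalty are driven by the same noise as the estimators. The next lemma shows that the penalty nevertheless dominates the stochastic error for all cutoffs at once. It plays the part which the uniform version of Neumann's lemma plays in \citet{Kappus}.

\begin{lemma}\label{lem:unif}
Assume (A1)--(A3). For $m\ge0$, let
\[
\Xi_m=\max_{m'\in\mathcal K,\ m'\ge m}\Big\{\|\hF^{(m')}-F^{(m')}\|^2-\pen(m')\Big\}_+,
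\]
with $\max\emptyset=0$. Then $\E\,\Xi_m^2\le Ce^{-m}$ for $N$ large.
\end{lemma}

We select the cutoff by pairwise comparisons, in the manner of \citet{GL} and \citet{Kappus}:
\[
\widehat m=\argmin_{m\in\mathcal K}\big\{\mathcal B(m)+2\pen(m)\big\},\qquad
\mathcal B(m)=\max_{m'\in\mathcal K,\ m'\ge m}\Big\{\|\hF^{(m')}-\hF^{(m)}\|^2-2\pen(m')\Big\}_+ .
\]

\begin{theorem}\label{thm:adapt}
Assume (A1)--(A3). Then
\begin{equation}\label{oracle}
\|\hF^{(\widehat m)}-F\|^2\le9\min_{m\in\mathcal K}\Big\{\|F-F^{(m)}\|^2+\pen(m)+\Xi_m\Big\}.
\end{equation}
For each class in Theorem \ref{thm:rates} and $N$ large,
\[
\sup_{(F,G,\mu_0)\in\M}\E\|\hF^{(\widehat m)}-F\|^2\le Cr_{N,T},
\]
where $C$ may also depend on $\kappa$.
\end{theorem}

The procedure uses none of $s,\sigma,a,L,w,c_0$, and no lower bound for the density of the particles. Its only tuning constant $\kappa$ can be chosen as a function of the dimension. We have not tried to optimize its value.

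\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:rates}}

\subsubsection{Risk bounds}

The first lemma makes the regression structure precise. Its deterministic part is a standard argument from sampling theory, compare \citet{Groechenig}.

\begin{lemma}\label{lem:quad}
If $\gamma_t>0$, all eigenvalues of $H_t$ are at least $1/2$. For $|k|_\infty\le\bar m$,
\begin{equation}\label{regr}
\mathrm dZ_t(k)=\gamma_t\big(G_k+F_k\hphi_t(k)+R_t(k)\big)\dd t+\mathrm dW_t(k),
\end{equation}
where $\sum_k|R_t(k)|^2\le C\bar m^{-2(s\wedge\sigma)}$. The $W(k)$ are continuous $\C^d$-valued martingales such that, for all bounded predictable $\C^d$-valued processes $z(k)$,
\begin{equation}\label{bracket}
\Big\langle\sum_k\int_0^\cdot z_t(k)^*\dd W_t(k)\Big\rangle_T\le\frac4N\int_0^T\gamma_t\sum_k|z_t(k)|^2\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be a trigonometric polynomial with frequencies in $[-\bar m,\bar m]^d$. We can couple a uniform point $x$ with a point $y\sim\pi_t$ so that both lie in the same cell. Expand $P(y)$ in its Taylor series at $x$ and use $\|\partial^\alpha P\|\le\bar m^{|\alpha|}\|P\|$. Since $2\pi d\bar m/J\le1/4$, this gives
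\begin{equation}\label{MZ}
\big|\|P\|_{L^2(\pi_t)}-\|P\|\big|\le\sum_{\alpha\ne0}\frac{(2\pi\bar m/J)^{|\alpha|}}{\alpha!}\|P\|\le(e^{1/4}-1)\|P\|.
\end{equation}
The quadratic form of $H_t$ is $\|P\|^2_{L^2(\pi_t)}$, and $(2-e^{1/4})^2>1/2$. The first assertion follows.

Write $b_t=\sum_{n\in\Z^d}e_{(2\bar m+1)n}P_n$, with vector-valued polynomials $P_n$ of the above type. For $n\neq0$, the frequencies of the $n$-th term have norm at least $\bar m|n|_\infty$. Put $r=s\wedge\sigma>d/2$, so that $\|b_t\|_r\le2L$. By \eqref{MZ} and the Cauchy--Schwarz inequality,
\[
\|b_t-P_0\|_{L^2(\pi_t)}\le e^{1/4}\sum_{n\ne0}\|P_n\|\le e^{1/4}\Big(\sum_{n\ne0}(\bar m|n|_\infty)^{-2r}\Big)^{1/2}\|b_t\|_r\le C\bar m^{-r}.
\]
The drift of $Z$ is $\gamma_t$ times the coefficient vector of the $L^2(\pi_t)$-projection of $b_t$ onto the polynomials. This projection reproduces $P_0$, whose coefficients are \eqref{coef}. Let $R_t$ be the coefficient vector of the projection of $b_t-P_0$, and $R_t=0$ if $\gamma_t=0$. Then $\sum_k|R_t(k)|^2\le2\|b_t-P_0\|^2_{L^2(\pi_t)}$, as required.

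Finally, let $P$ have the coefficient vector $H_t^{-1}z_t$. Then
\[
\sum_kz_t(k)^*\dd W_t(k)=\sqrt2\,\gamma_t\sum_i\omega_t^iP(X^i_t)^*\dd B^i_t .
\]
As $\omega^i_t\le(N\gamma_t)^{-1}$, the bracket grows at a rate of at most
\[
\frac{2\gamma_t}N\|P\|^2_{L^2(\pi_t)}=\frac{2\gamma_t}Nz_t^*H_t^{-1}z_t\le\frac{4\gamma_t}N\sum_k|z_t(k)|^2.\qedhere
\]
\end{proof}

In the next lemma the supremum is inside the sum. This is what allows each frequency to have its own random denominator.

\begin{lemma}\label{lem:max}
For $k\in D\subseteq D_{\bar m}$, let $u(k)$ be bounded predictable complex processes with $N\int_0^T\gamma_t|u_t(k)|^2\dd t\le1$. Put $U_t(k)=N\int_0^tu_v(k)\dd W_v(k)$. Then, for a constant $C_d$ depending only on $d$,
\[
\E\exp\Big(\frac1{64}\sum_{k\in D}\sup_{t\le T}|U_t(k)|^2\Big)\le C_d^{|D|}.
\]
\end{lemma}

\begin{proof}
Let $t_k\le T$ be stopping times and $\mathbf U=(U_{t_k}(k))_{k\in D}$. By \eqref{bracket}, for deterministic $z\in(\C^d)^D$ the variable $\re z^*\mathbf U$ is the terminal value of a continuous martingale with bracket at most $4|z|^2$. Hence $\E\exp(\re z^*\mathbf U)\le\exp(2|z|^2)$. We integrate over $z$, taking its $2d|D|$ real coordinates independent and centred normal with variance $1/8$, and obtain
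\[
\E\exp(|\mathbf U|^2/16)\le2^{d|D|}.
\]
Given nonnegative integers $n_k$, let $t_k$ be the first time at which $|U_t(k)|\ge n_k$, or $T$ if there is none. Markov's inequality yields
\[
\PP\Big(\sup_t|U_t(k)|\ge n_k\text{ for all }k\in D\Big)\le2^{d|D|}\exp\Big(-\sum_kn_k^2/16\Big).
\]
Now sum over the possible integer parts $n_k$ of the suprema and use $(n_k+1)^2\le2n_k^2+2$. This proves the claim with $C_d=2^d\sum_{n\ge0}e^{(1-n^2)/32}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:risk}}]
Fix $j\ge0$ and put $\lambda_j=2^j\lambda$. For a given $k$, we use the notation of \eqref{cand} and write $\psi_t=\overline{\hphi_t(k)-g}$. By \eqref{regr},
\[
\frac{Z_\tau(k)}\Gamma=G_k+F_kg+\frac1\Gamma\Big(\int_0^\tau\gamma_tR_t(k)\dd t+W_\tau(k)\Big).
\]
So $G_k$ cancels. With $S=\int_\tau^{2\tau}\psi_t\dd W_t(k)$, we have on $\{I_{k,j}>0\}$
\[
\hF_{k,j}-F_k=\frac NV\bigg[S+\int_\tau^{2\tau}\gamma_t\psi_tR_t(k)\dd t-\frac1\Gamma\Big(\int_0^\tau\gamma_tR_t(k)\dd t+W_\tau(k)\Big)\int_\tau^{2\tau}\gamma_t\psi_t\dd t\bigg].
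\]
Since $\gamma_t\le1$, the Cauchy--Schwarz inequality gives $|\int_\tau^{2\tau}\gamma_t\psi_t\dd t|^2\le\tau V/N$. The two integrals containing $R$ are bounded in the same way. On $\{I_{k,j}\ge\lambda\}$ we have $V\ge(\Gamma/\tau)^2V\ge\lambda_j$, and therefore
\begin{equation}\label{three}
\lambda_j|\hF_{k,j}-F_k|^2\le4\bigg[\frac{\lambda_jN^2|S|^2}{(V\vee\lambda_j)^2}+\frac N\tau|W_\tau(k)|^2+N\int_0^T|R_t(k)|^2\dd t\bigg].
\end{equation}

For the first term, put $V_t=N\int_\tau^t\gamma_v|\psi_v|^2\dd v$ and
\[
u_t(k)=\sqrt{\lambda_j/2}\ \frac{\psi_t}{V_t\vee\lambda_j}\,1_{(\tau,2\tau]}(t).
\]
This process is predictable because $g$ is known at time $\tau$; this is the reason for splitting the window. It satisfies the condition of Lemma \ref{lem:max}, since $\int_0^\infty(v\vee\lambda_j)^{-2}\dd v=2/\lambda_j$. Integration by parts shows that
\[
N|S|=\sqrt{2/\lambda_j}\,\Big|\int_\tau^{2\tau}(V_t\vee\lambda_j)\dd U_t(k)\Big|\le2\sqrt{2/\lambda_j}\,(V\vee\lambda_j)\sup_t|U_t(k)|.
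\]
So the first term in the brackets in \eqref{three} is at most $8\sup_t|U_t(k)|^2$. The second equals $|U'_T(k)|^2$, where $U'(k)$ is built from $u'_t(k)=(N\tau)^{-1/2}1_{[0,\tau]}(t)$, which is also admissible in Lemma \ref{lem:max}. The sum of the third terms over $k$ is at most $CNT\bar m^{-2(s\wedge\sigma)}$. By (A3), this is at most $1/4$ for $N$ large. Hence
\[
Y_j:=\lambda_j\sum_{k\in D_m}|\hF_{k,j}-F_k|^21(I_{k,j}\ge\lambda)\le32\sum_{k\in D_m}\Big(\sup_t|U_t(k)|^2+\sup_t|U_t'(k)|^2\Big)+1 .
\]
Lemma \ref{lem:max} and the Cauchy--Schwarz inequality give $\E\exp(2^{-12}Y_j)\le eC_d^{|D_m|}$.

For known $G$, define $Y_*$ in the same way with $\lambda_*=\lambda$. The same bound holds: the window is $[0,T]$, $g=0$, and the terms containing $\Gamma$ are absent. For unknown $G$, put $Y_*=0$.

The random variable in \eqref{dev}, which we call $Y(m,\lambda)$, is at most $Y_*+\sum_{j\ge0}2^{-j}Y_j$. These weights sum to $3$, so Jensen's inequality yields
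\[
\E\exp\big(2^{-12}Y(m,\lambda)/3\big)\le eC_d^{|D_m|}.
\]
As $|D_m|\le3^dm^d$, Markov's inequality proves \eqref{dev}. In particular, $\E Y(m,\lambda)\le2\kappa_0m^d$. The loss in \eqref{risk} equals $\|F-F^{(m)}\|^2+Y(m,\lambda)/\lambda$ if $\Lambda_m\ge\lambda$, and $\|F\|^2$ otherwise.
\end{proof}

\subsubsection{Uniform lower bounds for the denominators}

We compare the particles with independent ones, but only over short times. The change of measure in the next lemma is taken from \citet{Lacker} and \citet{DMH}. We give the proof because we need it for arbitrary starting configurations.

\begin{lemma}\label{lem:dec}
Let $\delta=\frac14\wedge\frac1{24A^2}$. Suppose that the initial positions are independent, possibly deterministic, and let $\nu$ be the average of their laws. Under $\Q$, let the particles have the same initial laws and move independently with drift $G+F*\mu_t^\nu$. Then every functional $Y\ge0$ of the paths on $[0,\delta]$ satisfies
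\begin{equation}\label{transfer}
\E Y\le(2\,\E_\Q Y^2)^{1/2}.
\end{equation}
Moreover, for $t\le\delta$ and all $k$,
\begin{equation}\label{subg}
\E\exp\big(N|\hphi_t(k)-\phi^\nu_t(k)|^2/16\big)\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta_t=\hphi_t-\phi_t^\nu$. Under $\Q$, the average of the laws of the $X_t^i$ is $\mu_t^\nu$. By Hoeffding's lemma, the real and imaginary parts of $\Delta_t(k)$ are centred and sub-Gaussian with variance proxy $1/N$. Hence
\begin{equation}\label{hoeff}
\E_\Q\exp\big(N|\Delta_t(k)|^2/8\big)\le\sqrt2 .
\end{equation}
By Girsanov's theorem, the density of $\PP$ with respect to $\Q$ up to time $\delta$ is $\mathcal D=\exp(\mathcal L_\delta-\langle\mathcal L\rangle_\delta/2)$, for a continuous $\Q$-martingale $\mathcal L$ with
\[
\langle\mathcal L\rangle_\delta=\frac12\sum_i\int_0^\delta|F*(\mu^N_t-\mu^\nu_t)(X_t^i)|^2\dd t\le\frac N2\int_0^\delta\Big(\sum_l|F_l||\Delta_t(l)|\Big)^2\dd t .
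\]
By \eqref{wiener} and the choice of $\delta$, $6\langle\mathcal L\rangle_\delta$ is bounded by an average of the variables $N|\Delta_t(l)|^2/8$ with deterministic weights. Jensen's inequality and \eqref{hoeff} give $\E_\Q\exp(6\langle\mathcal L\rangle_\delta)\le\sqrt2$. Thus
\[
\E_\Q\mathcal D^2\le\big(\E_\Q e^{4\mathcal L_\delta-8\langle\mathcal L\rangle_\delta}\big)^{1/2}\big(\E_\Q e^{6\langle\mathcal L\rangle_\delta}\big)^{1/2}\le2 .
\]
This implies \eqref{transfer}, and \eqref{subg} follows from \eqref{transfer} and \eqref{hoeff}.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a constant $\gamma_*>0$ such that $\PP(\gamma_t<\gamma_*)\le Ce^{-c\log^2N}$ for every $t\ge\delta$. Under condition (i) of Definition \ref{def:class}, this holds for every $t\ge0$.
\end{lemma}

\begin{proof}
We use the lower bound of \citet{Aronson}: a diffusion on $\R^d$ with noise $\sqrt2B$ and time-dependent drift bounded by $A$ has a transition density of at least $C^{-1}t^{-d/2}\exp(-C|x-y|^2/t)$ for $0<t\le1$, where $C=C(d,A)$. It follows that, for some $\gamma_*>0$, the measure $\mu_\delta^\nu$ dominates $2\gamma_*$ times the uniform law, whatever $\nu$ is. Under (i), integration over $x$ gives the same for $\mu_t^{\mu_0}$ and all $t\le\delta$, after decreasing $\gamma_*$.

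In either case, the number of particles in a given cell at the time in question is, under $\Q$, a sum of independent Bernoulli variables. Its mean is at least $2\gamma_*NJ^{-d}\ge2\gamma_*\log^2N$. By Chernoff's bound, it falls below $\gamma_*NJ^{-d}$ with $\Q$-probability at most $\exp(-\gamma_*\log^2N/4)$. We sum over the at most $N$ cells and apply \eqref{transfer}. For $t\ge\delta$, this is done conditionally on the configuration at time $t-\delta$. For $t<\delta$, we start at time zero.
\end{proof}

We shall use twice the following inequality. If $|\phi|,|\phi'|\le1$ and $\Delta=\phi'-\phi$, then
\begin{equation}\label{lip}
|\A\phi'(k)-\A\phi(k)|\le|k|^2|\Delta(k)|+|k|\sum_l\big(|F_l|+|G_l|\big)\big(|\Delta(l)|+|\Delta(k-l)|\big).
\end{equation}
The next lemma shows that the empirical characteristic function cannot settle down at any frequency.

\begin{lemma}\label{lem:fluct}
For every initial law,
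\[
\PP\Big(\exists k\in\Z^d\setminus\{0\}:\ N\inf_{g\in\C}\int_{T/2}^T|\hphi_t(k)-g|^2\dd t<cT\Big)\le Ce^{-cT}.
\]
\end{lemma}

\begin{proof}
Fix $k\ne0$ and put $h=\eps|k|^{-2}$, where $\eps\le\delta/2$ will be chosen below. Start the system from a deterministic configuration with empirical measure $\nu$. Let $\chi(t)=1-|t-h|/h$ on $[0,2h]$, and let $Y=\int_0^{2h}\chi(t)\dd\hphi_t(k)$. Since $Y=-\int\chi'(t)(\hphi_t(k)-g)\dd t$ for every $g$,
\begin{equation}\label{tent}
|Y|^2\le\frac2h\inf_g\int_0^{2h}|\hphi_t(k)-g|^2\dd t .
\end{equation}
By \eqref{ito}, $Y=y+\xi+\zeta$, where
\[
y=\int\chi\,\A\phi^\nu_t(k)\dd t,\qquad \xi=\int\chi\dd M_t(k),\qquad \zeta=\int\chi\,\big(\A\hphi_t(k)-\A\phi_t^\nu(k)\big)\dd t .
\]
The number $y$ is deterministic. The variable $\xi$ is centred, with the deterministic bracket $v=4\eps/(3N)$. So $\E|y+\xi|^2=|y|^2+v$. By the Burkholder--Davis--Gundy inequality, $\E|y+\xi|^4$ is at most a universal multiple of $(|y|^2+v)^2$. The Paley--Zygmund inequality now gives
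\[
\PP(|y+\xi|^2\ge v/2)\ge2p_0
\]
for a universal $p_0>0$.

By \eqref{lip}, \eqref{wiener} and \eqref{subg}, $\E|\zeta|^2\le Ch^2|k|^4/N=C\eps^2/N$. Hence $\PP(|\zeta|^2>v/8)\le C\eps$, and we fix $\eps$ so that this is at most $p_0$. With probability at least $p_0$, we then have $|Y|^2\ge v/8$, and by \eqref{tent},
\begin{equation}\label{success}
N\inf_g\int_0^{2h}|\hphi_t(k)-g|^2\dd t\ge\eps h/12 .
\end{equation}

The interval $[T/2,T]$ contains $n=\lfloor T/(4h)\rfloor\ge T/(8h)$ consecutive blocks of length $2h$. By the Markov property, each of them satisfies the analogue of \eqref{success} with conditional probability at least $p_0$, given the past. By Azuma's inequality, at least $p_0n/2$ blocks do so, except with probability $\exp(-p_0^2n/8)\le\exp(-cT|k|^2)$. Together these blocks contribute at least $p_0\eps T/192$. Finally, $\sum_{k\ne0}\exp(-cT|k|^2)\le Ce^{-cT}$, because $T\ge1$.
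\end{proof}

The last ingredient describes the mean-field flow on the time scale $|k|^{-2}$.

\begin{lemma}\label{lem:short}
Assume condition (ii) of Definition \ref{def:class}. For every $\eta>0$ there is an $\eps>0$, depending only on $\eta$ and the parameters of the class, such that for all $k\ne0$ and $t\le\eps|k|^{-2}$,
\[
|\phi_t(k)-\phi_0(k)|+|k|^{-2}|\A\phi_t(k)-\A\phi_0(k)|\le\eta/w(k).
\]
\end{lemma}

\begin{proof}
Write $\A\phi_t(k)=-|k|^2\phi_t(k)-\ii k\cdot q_t(k)$. For $K\ge1$, the weight $w_K=w\wedge K$ is again submultiplicative. Put $y(t)=\sup_{v\le t}\sup_kw_K(k)|\phi_v(k)|\le K$. Then
\[
w_K(k)|q_t(k)|\le Ly(t)+Ay(t)^2 .
\]
Variation of constants and the bound $\int_0^h|k|e^{-|k|^2v}\dd v\le\sqrt h$ give
\[
y(t+h)\le y(t)+\sqrt h\,\big(Ly(t+h)+Ay(t+h)^2\big).
\]
Since $y$ is bounded and nondecreasing, it is therefore continuous. As $y(0)\le L$, the same inequality with $t=0$ shows that $y$ cannot reach $2L$ before the time $t_0=(2L+4AL)^{-2}$. Letting $K\to\infty$, we obtain for $t\le t_0$
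\begin{equation}\label{apriori}
|\phi_t(k)|+|q_t(k)|\le\frac C{w(k)},\qquad\text{and hence}\qquad|\phi_t(k)-\phi_0(k)|\le\frac{Ct|k|^2}{w(k)} .
\end{equation}
For $\eps\le t_0$, the expression in the lemma is thus at most $C(\eps+|k|^{-1})/w(k)$. This proves the claim for small $\eps$ and all $|k|$ above some $k_0=k_0(\eta)$.

For the finitely many remaining $k$, apply \eqref{lip} with $\Delta=\phi_t-\phi_0$. By \eqref{apriori}, $|\Delta(l)|\le2\wedge Ct|l|^2$. Since the tails of \eqref{wiener} are uniformly small, the right-hand side of \eqref{lip} tends to zero as $t\to0$, uniformly over the class. It remains to decrease $\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:info}}]
(a) Let $E=\{t\in[\delta,T]:\gamma_t<\gamma_*\}$. By Lemma \ref{lem:cover}, Fubini's theorem, Markov's inequality and $T\le N^a$, the length of $E$ is at most $N^{-3}$, except with probability $C_pN^{-p}$. Consider the window $j=0$ on this event. Since $\delta\le T/4$, we have $\Gamma/\tau\ge\gamma_*/3$ for $N$ large. Since $|\hphi_t(k)-g|\le2$,
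\[
V\ge\gamma_*N\Big(\int_{T/2}^T|\hphi_t(k)-g|^2\dd t-4N^{-3}\Big).
\]
The claim follows from Lemma \ref{lem:fluct}.

(b) Now let $E$ be the set of times $t\le\delta$ at which $\gamma_t<\gamma_*$, or at which $|\hphi_t(k)-\phi_t(k)|>N^{-1/2}\log N$ for some $k\in D_{\bar m}$. By Lemma \ref{lem:cover} and \eqref{subg}, its length is again at most $N^{-3}$, except with probability $C_pN^{-p}$. We work on this event. Take $\eps\le\delta$ from Lemma \ref{lem:short} with $\eta=c_0/2$, and fix $j\ge1$ with $2^{1-j}\le\eps$. Let $k$ be as in the statement and put $\tau=\tau_{k,j}$. Then $cN^{-2}\le\tau\le\eps|k|^{-2}/2$, and $\Gamma\ge\gamma_*\tau/2$ for $N$ large.

Suppose that (iii) holds. Choose $z\in\C$ with $|z|=1$ and $z\A\phi_0(k)=|\A\phi_0(k)|$. On $[0,2\tau]$, the derivative of $\re(z\phi_t(k))$ is at least $c_0|k|^2/(2w(k))$. With $g^\circ=\Gamma^{-1}\int_0^\tau\gamma_t\phi_t(k)\dd t$ and $c_1=2^{-j-2}c_0$, it follows that
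\[
|\phi_t(k)-g^\circ|\ge c_1/w(k),\qquad 3\tau/2\le t\le2\tau .
\]
Moreover,
\[
|g-g^\circ|\le N^{-1/2}\log N+2N^{-3}/\Gamma\le2N^{-1/2}\log N .
\]
Since $1/w(k)\ge N^{-1/2}\log^2N$, we conclude that $|\hphi_t(k)-g|\ge c_1/(2w(k))$ on $[3\tau/2,2\tau]\setminus E$, for $N$ large. This set has length at least $\tau/4$. Hence $I_{k,j}\ge cN\tau/w(k)^2$, which is the claim.

If $G$ is known and (iii$'$) holds, Lemma \ref{lem:short} gives $|\hphi_t(k)|\ge c_0/(4w(k))$ on $[0,2\tau]\setminus E$. The same lower bound then holds for $I_{k,*}$.
\end{proof}

\subsubsection{Rates of convergence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rates}(a)}]
Let $r$ be any of the terms whose minimum is $r_{N,T}$. We show that there are $1\le m\le\bar m$ and $\lambda>0$ such that, uniformly over $\M$,
\begin{equation}\label{tune}
m^{-2s}+\frac{m^d}\lambda+\PP(\Lambda_m<\lambda)^{1/2}\le Cr .
\end{equation}
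As $\|F-F^{(m)}\|^2\le L^2m^{-2s}$, the assertion then follows from \eqref{risk}.

For $r=T^{-2s/(2s+d)}$, take $m=\lceil T^{1/(2s+d)}\rceil$ and $\lambda=cT$. By (A3), $a/(2s+d)<1/d$, so $m\le\bar m$ for $N$ large. Proposition \ref{prop:info}(a) with $p=2a$ bounds the last term in \eqref{tune} by $C/T$.

For $r=N^{-2s/(2s+2\beta+2+d)}$, take $m=\lceil N^{1/(2s+2\beta+2+d)}\rceil$ and $\lambda=cNm^{-2\beta-2}$. On $D_m$ we have $w(k)\le Cm^\beta\le\sqrt N/\log^2N$. So Proposition \ref{prop:info}(b) applies, and we use it with $p=2$.

For $r=(\log N)^{-2s/\rho}$, take $m=\lceil(c'\log N)^{1/\rho}\rceil$, with $c'$ so small that $w(k)\le N^{1/4}$ on $D_m$ for $N$ large. Proposition \ref{prop:info}(b) then applies with $\lambda=c\sqrt N/m^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rates}(b)}]
For an integer $m\ge1$ and a small constant $\eps\le1/2$, put $D=\{m,\dots,2m-1\}^d$, $\alpha=\eps m^{-s-d/2}$ and
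\[
F^\theta(x)=\alpha\sum_{k\in D}\theta_k\frac k{|k|}\sin(k\cdot x),\qquad\theta\in\{-1,1\}^D .
\]
These fields are gradients of even potentials. They satisfy $\|F^\theta\|_s\le C\eps$ and $\sum_l|F^\theta_l|=\alpha m^d\le\eps$. In the first two rows of the table, submultiplicativity of $w$ gives, for $G=0$,
\[
|\A\phi_0(k)|\ge(2c_0-\eps L^2)|k|^2/w(k).
\]
Hence $(F^\theta,0,\mu_0)\in\M$ in all cases, if $\eps$ is small.

We bound the information directly in the particle system, so that the bound is valid for all $T$. Let
\[
y(k)=\Big(\E_\theta\int_0^T|\hphi_t(k)|^2\dd t\Big)^{1/2},\qquad \bar y=\max_{k\in D}y(k),\qquad p_m=\max_{k\in D}|\phi_0(k)|,
\]
and note that $y(-k)=y(k)\le\sqrt T$. By \eqref{ito},
\begin{align*}
\hphi_t(k)={}&e^{-|k|^2t}\hphi_0(k)+\int_0^te^{-|k|^2(t-v)}\dd M_v(k)\\
&-\ii k\cdot\sum_{l\in\pm D}F_l^\theta\int_0^te^{-|k|^2(t-v)}\hphi_v(l)\hphi_v(k-l)\dd v .
\end{align*}
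For $k\in D$ we have $\E|\hphi_0(k)|^2\le p_m^2+1/N$, and the stochastic integral has second moment at most $1/N$. In the last term, we use $|\hphi_v(k-l)|\le1$ and Young's inequality in time. This gives
\[
\bar y\le\frac{p_m+N^{-1/2}}m+\sqrt{\frac TN}+\frac\eps m\,\bar y,
\qquad\text{so that}\qquad N\bar y^2\le C\big(Nm^{-2}p_m^2+T\big).
\]
If $\theta$ and $\theta'$ differ only at $k$, the two drifts of each particle differ by at most $2\alpha|\hphi_t(k)|$. By Girsanov's theorem, the Kullback--Leibler divergence satisfies
\begin{equation}\label{KL}
\mathrm{KL}(\PP_\theta,\PP_{\theta'})\le\alpha^2Ny(k)^2\le C\eps^2m^{-2s-d}\big(Nm^{-2}p_m^2+T\big).
\end{equation}

Take $m=\lceil T^{1/(2s+d)}\vee m_N\rceil$, where $m_N$ equals
\[
N^{\frac1{2s+2\beta+2+d}},\qquad\Big(\frac{\log N}{2c_w}\Big)^{1/\rho},\qquad0
\]
in the three rows of the table. In these rows, $p_m$ is at most $Lm^{-\beta}$, $LN^{-1/2}$ and $0$, respectively. So \eqref{KL} is at most $C\eps^2$, and we fix $\eps$ so that it is at most $1/2$.

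By Pinsker's inequality, neighbouring laws are within total variation distance $1/2$. Assouad's lemma \citep[Theorem 2.12]{Tsybakov} then shows that every estimator of $\theta$ has a maximal expected Hamming loss of at least $m^d/4$. The summands of $F^\theta$ are orthogonal, with squared norm $\alpha^2/2$. The minimax risk is therefore at least
\[
\alpha^2m^d/8=\eps^2m^{-2s}/8\ge c\,r_{N,T}.\qedhere
\]
\end{proof}

\subsection{Adaptive estimation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:unif}}]
Let $m'\in\mathcal K$ with $m'\ge1$, and let $\lambda\in\{1,2,4,\dots\}$ satisfy $\lambda\le\Lambda_{m'}<2\lambda$. Recall that $Y(m',\lambda)$ denotes the random variable in \eqref{dev}. We have
\[
\|\hF^{(m')}-F^{(m')}\|^2=Y(m',\lambda)/\lambda,\qquad\pen(m')\ge2\kappa_0(m')^d/\lambda .
\]
For deterministic $m'$ and $\lambda$, integration of \eqref{dev} gives
\[
\E\big\{Y(m',\lambda)-2\kappa_0(m')^d\big\}_+^2\le2\kappa_0^2e^{-(m')^d}.
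\]
Summing over all possible values of the pair, we obtain
\[
\E\,\Xi_m^2\le\sum_{m'\ge m\vee1}\ \sum_{\lambda\in\{1,2,4,\dots\}}\frac{2\kappa_0^2}{\lambda^2}e^{-(m')^d}\le Ce^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:adapt}}]
Fix $m\in\mathcal K$ and put $\mathcal R=\|F-F^{(m)}\|^2+\pen(m)+\Xi_m$. For $m'\ge m$, the difference $\hF^{(m')}-\hF^{(m)}$ has its frequencies in $D_{m'}\setminus D_m$, so
\[
\|\hF^{(m')}-\hF^{(m)}\|^2\le2\|\hF^{(m')}-F^{(m')}\|^2+2\|F-F^{(m)}\|^2 .
\]
Hence $\mathcal B(m)\le2\|F-F^{(m)}\|^2+2\Xi_m$. By the definitions of $\mathcal B$ and $\widehat m$,
\[
\|\hF^{(\widehat m)}-\hF^{(m)}\|^2\le
\begin{cases}
\mathcal B(\widehat m)+2\pen(m)\le\mathcal B(m)+4\pen(m),&\text{if }\widehat m\le m,\\
\mathcal B(m)+2\pen(\widehat m)\le2\mathcal B(m)+2\pen(m),&\text{if }\widehat m>m.
\end{cases}
\]
Both bounds are at most $4\mathcal R$. Since also $\|\hF^{(m)}-F\|^2\le\mathcal R$, the triangle inequality proves \eqref{oracle}.

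Now take $r$, $m$ and $\lambda$ as in \eqref{tune}, and suppose first that $\lambda\ge1$. On $\{\Lambda_m\ge\lambda\}$, the cutoff $m$ belongs to $\mathcal K$, and we insert it in \eqref{oracle}. On the complement we insert the cutoff $0$. Lemma \ref{lem:unif} and the Cauchy--Schwarz inequality yield
\[
\E\|\hF^{(\widehat m)}-F\|^2\le9L^2m^{-2s}+\frac{9\kappa m^d}\lambda+Ce^{-m/2}+C\,\PP(\Lambda_m<\lambda)^{1/2}\le Cr .
\]
If $\lambda<1$, then $r\ge c$ by \eqref{tune}, and the cutoff $0$ gives the bound $9(L^2+\E\,\Xi_0)\le Cr$. The estimator does not depend on which term $r$ was chosen, so its risk is at most $Cr_{N,T}$.
\end{proof}

\end{document}
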